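\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\lnd}{\operatorname{lnd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tl}{\triangleleft}

\begin{document}

\title{Solutions of the Yang-Baxter equation associated with a semitruss, and their number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
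We attach a permutation semitruss to every left non-degenerate set-theoretic solution of the Yang-Baxter equation. Starting from a semitruss $B$ alone, we construct all the solutions with permutation semitruss $B$ and decide which of them are isomorphic. The solutions need not be involutive, bijective or right non-degenerate. We also prove that there are $2^{(1/4+o(1))n^2}$ non-degenerate involutive solutions, $2^{(1/2+o(1))n^2}$ non-degenerate solutions and $n^{(1+o(1))n^2}$ left non-degenerate solutions of size $n$.
\end{abstract}

\section{Introduction}

The Yang-Baxter equation arose in the work of Yang \cite{Yang} and Baxter \cite{Baxter} on exactly solvable models. Drinfeld \cite{Drinfeld} proposed to study its set-theoretic version, which asks for the maps
$$r\colon X\times X\longrightarrow X\times X,\qquad r(x,y)=(\sigma_x(y),\gamma_y(x)),$$
that satisfy $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$, where $r_{12}=r\times\id$ and $r_{23}=\id\times r$. Such a map is \emph{left non-degenerate} if every $\sigma_x$ is bijective. It is \emph{non-degenerate} if, in addition, $r$ and every $\gamma_y$ are bijective, and it is \emph{involutive} if $r^2=\id$.

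Non-degenerate solutions can be studied by means of groups \cite{GIVdB,ESS,Soloviev}. Their permutation group $\mathcal{G}(X,r)$ has a second operation, which makes it a left brace in the involutive case \cite{Rump07} and a skew left brace in general \cite{GV,Bachiller}. Bachiller, Ced\'o and Jespers \cite[Theorem~3.1]{BCJ} reversed this passage: they obtained all the non-degenerate involutive solutions with a prescribed permutation brace as unions of coset spaces of that brace. Bachiller \cite{Bachiller} extended their theorem to all non-degenerate solutions. Two problems are left by these results.
\begin{enumerate}[1.]
\item Extend the construction to all left non-degenerate solutions.
\item Determine how many non-isomorphic solutions of size $n$ these constructions produce.
\end{enumerate}

We solve the first problem in Theorems~\ref{main} and~\ref{iso}. The solutions gained include the degenerate cycle sets, the left non-degenerate idempotent solutions and the solutions given by arbitrary self-distributive operations. The permutation brace is replaced by a semitruss $\B(X,r)$, which is finite when $X$ is finite and equals $\mathcal{G}(X,r)$ when $r$ is non-degenerate. The theorems of \cite{BCJ} and \cite{Bachiller} are special cases. As in those papers, the algebraic object is taken as given: we do not classify semitrusses.

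For the second problem we find the leading term of the logarithm in each of the three classes (Theorem~\ref{count}). In particular, the numbers of non-degenerate involutive solutions and of non-degenerate solutions of size $n$ are, respectively,
$$2^{\,n^2/4+O(n^{9/5}\log^2n)}\qquad\text{and}\qquad 2^{\,n^2/2+O(n^{9/5}\log^2n)}.$$
Vendramin asked for estimates of these two numbers in \cite[Problem~4.15]{Survey}, and earlier for the first one in \cite{Problems}.

The closest previous work on the first problem is \cite{CJV} and \cite{CJVV}. There it is shown that the structure monoid of a left non-degenerate solution is a semitruss in the sense of Brzezi\'nski \cite{Brz}, and that the solution is the restriction of a solution defined on this monoid. The structure monoid is always infinite, and the permutation quotient constructed in \cite{CJVV} assumes non-degeneracy on both sides. Degenerate involutive solutions were studied through brace-like monoids by Rump \cite{Rump22}. The obstacle in general is that a solution need not induce a solution on its image in $\B(X,r)$; see Example~\ref{idem}. We overcome it by replacing the elements of the semitruss by certain functions on it.

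Previous results on the second problem concern subclasses. For racks, which are the non-degenerate solutions with all $\sigma_x=\id$, Blackburn \cite{Blackburn} proved the lower bound $2^{(1/4-o(1))n^2}$, and Ashford and Riordan \cite{AR} the matching upper bound. Saki and Faghihi \cite{SF} have since shown that almost all racks have only orbits of size at most two. Estimates of the same order appear in the study of involutive solutions of multipermutation level two \cite[Section~8]{JPZ}. Our lower bounds for non-degenerate solutions are a direct adaptation of Blackburn's examples; what is new is the upper bounds. From \cite{AR} we borrow the plan of recording a few permutations, partly chosen at random, and counting completions orbit by orbit. Their proof uses that the translations of a rack are automorphisms of it, which fails for general solutions. Lemmas~\ref{sample} and~\ref{cent} make up for this.

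The paper is organized in the following way. Section~2 introduces the permutation semitruss and translates solutions into actions of semitrusses. Section~3 contains the construction and its special cases, and Section~4 the isomorphism criterion. The solutions are counted in Section~5.

\section{Preliminary results}

\paragraph{Convention:} From now on, a \emph{solution} is a left non-degenerate set-theoretic solution of the Yang-Baxter equation on a non-empty set.

\bigskip
Let $r(x,y)=(\sigma_x(y),\gamma_y(x))$ be any map with all $\sigma_x$ bijective, and put $x\tl y=\sigma_y(\gamma_{\sigma_x^{-1}(y)}(x))$. Then
\begin{equation}\label{rform}
r(x,y)=\bigl(\sigma_x(y),\ \sigma^{-1}_{\sigma_x(y)}(x\tl\sigma_x(y))\bigr),
\end{equation}
so giving $r$ amounts to giving the permutations $\sigma_x$ and the operation $\tl$. The next lemma is known (see \cite{Soloviev,LV,CJVV} and \cite[Theorem~2.15]{DRS}). We include a proof to fix conventions.

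\begin{lemma}\label{derived}
The map $r$ is a solution if and only if, for all $x,y,z\in X$,
\begin{align}
\sigma_x\sigma_{\sigma_x^{-1}(y)}&=\sigma_y\sigma_{\sigma_y^{-1}(x\tl y)},\tag{S1}\\
\sigma_x(y\tl z)&=\sigma_x(y)\tl\sigma_x(z),\tag{S2}\\
(x\tl y)\tl z&=(x\tl z)\tl(y\tl z).\tag{S3}
\end{align}
It is bijective if and only if all the maps $x\mapsto x\tl y$ are bijective, and it is involutive if and only if they are all the identity.
\end{lemma}

\begin{proof}
The first component of the braid relation is (S1), so we may assume (S1). Put $y\tl_xz=\sigma_x(\sigma_x^{-1}(y)\tl\sigma_x^{-1}(z))$. Conjugation by the bijection $(x,y,z)\mapsto(x,\sigma_x(y),\sigma_x\sigma_y(z))$ turns $r_{12}$ into $(x,y,z)\mapsto(y,x\tl y,z)$ and $r_{23}$ into $(x,y,z)\mapsto(x,z,y\tl_xz)$. The braid relation becomes
$$\bigl(z,\ y\tl z,\ (x\tl y)\tl_yz\bigr)=\bigl(z,\ y\tl_xz,\ (x\tl z)\tl_z(y\tl_xz)\bigr).$$
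Its second component is (S2) and, given (S2), its third component is (S3). The last assertions hold because $(x,y)\mapsto(x,\sigma_x(y))$ conjugates $r$ to $(x,y)\mapsto(y,x\tl y)$.
\end{proof}

We use the word semitruss only for the following special case of the notion in \cite{Brz}.

\begin{definition}
A \emph{semitruss} is a monoid $(B,+)$, possibly non-commutative, with a map $\lambda\colon B\to\Aut(B,+)$ such that $\lambda_{a+\lambda_a(b)}=\lambda_a\lambda_b$ for all $a,b\in B$. A morphism of semitrusses is a monoid morphism $\psi$ with $\psi(\lambda_a(b))=\lambda_{\psi(a)}(\psi(b))$.
\end{definition}

The operation $a\circ b=a+\lambda_a(b)$ is a second monoid structure on $B$, with the same neutral element $0$. Skew left braces are the semitrusses in which $(B,+)$ is a group, and left braces those in which it is an abelian group. A subset $S$ \emph{generates} $B$ if $(B,+)$ is generated as a monoid by $S$ and the inverses of the invertible elements of $S$.

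Let $U=U(B)$ be the group with generators $\iota(a)$, for $a\in B$, and relations $\iota(a)\iota(b)=\iota(a\circ b)$. Equivalently,
\begin{equation}\label{iota}
\iota(a+b)=\iota(a)\,\iota(\lambda_a^{-1}(b)).
\end{equation}
The map $\lambda$ induces an action $g\mapsto\lambda_g$ of $U$ on $(B,+)$ by automorphisms. If $B$ is a skew left brace, then $U=(B,\circ)$. If $B$ is finite, then $U=\iota(B)$ is finite.

Let $(X,r)$ be a solution, let $G=\langle\sigma_x\mid x\in X\rangle\leq\Sym_X$, and let $\Omega$ be the disjoint union $G\sqcup X$. We write self-maps of $\Omega$ additively and on the right: $\omega+a$ is the image of $\omega$ under $a$, and $a+b$ is $a$ followed by $b$. For $x\in X$, define a self-map $t_x$ by
$$g+t_x=g\,\sigma_{g^{-1}(x)}\quad(g\in G),\qquad y+t_x=y\tl x\quad(y\in X).$$
Let $\B(X,r)$ be the monoid generated by all the $t_x$ and the inverses of those $t_x$ that are bijective. Its elements preserve $G$ and $X$.

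The group $G$ acts on $\Omega$ on the left. Hence it acts by automorphisms on the monoid of self-maps of $\Omega$, by the rule
\begin{equation}\label{conj}
g\omega+{}^ga=g(\omega+a).
\end{equation}
By (S2) we have ${}^gt_x=t_{g(x)}$, so $\B(X,r)$ is $G$-invariant. For $a,b\in\B(X,r)$, put $\pi(a)=1+a\in G$ and $\lambda_a(b)={}^{\pi(a)}b$. Then $\pi(t_x)=\sigma_x$ and, by (\ref{conj}),
\begin{equation}\label{pi}
\pi(a+\lambda_a(b))=\pi(a)+{}^{\pi(a)}b=\pi(a)\pi(b).
\end{equation}
Thus $\B(X,r)$ is a semitruss. We call it the \emph{permutation semitruss} of $(X,r)$. It is finite if $X$ is finite.

Suppose that $r$ is non-degenerate. Then its structure group is a skew left brace, additively generated by the image of $X$. Its multiplicative group acts on $X$ by permutations $\sigma_a$, and its additive group acts by $\tl$. The elements acting trivially in both ways form an ideal, and $\mathcal{G}(X,r)$ is the quotient by this ideal; see \cite{Soloviev} and \cite[Section~3]{Bachiller}. The same ideal is the kernel of the action $g+a=g\sigma_{g^{-1}(a)}$, $y+a=y\tl a$ of the additive group on $\Omega$. Therefore $\B(X,r)\cong\mathcal{G}(X,r)$ in this case.

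The next definition is modelled on augmented racks \cite{FR} and on Soloviev's description of non-degenerate solutions \cite[Theorem~2.7]{Soloviev}.

\begin{definition}
A \emph{crossed set} over a semitruss $B$ is a non-empty set $Y$ with a left action of $U$, a right action $\tl$ of the monoid $(B,+)$ and a map $h\colon Y\to B$ such that, for $g\in U$, $b\in B$ and $y\in Y$,
\begin{align}
g(y\tl b)&=gy\tl\lambda_g(b),\tag{C1}\\
h(gy)&=\lambda_g(h(y)),\tag{C2}\\
h(y)+b&=b+h(y\tl b).\tag{C3}
\end{align}
\end{definition}

Suppose that $h(Y)$ generates $B$, and let $N$ be the kernel of the action of $U$ on $Y$. By (C2), $N$ acts trivially on $B$. So each $a\in B$ defines maps
\begin{equation}\label{pq}
p_a\colon y\mapsto y\tl a\ \text{ on } Y,\qquad q_a\colon gN\mapsto g\,\iota(\lambda_g^{-1}(a))N\ \text{ on } U/N.
\end{equation}
We call $Y$ \emph{faithful} if $h(Y)$ generates $B$, the map $a\mapsto(p_a,q_a)$ is injective, and every $a\in h(Y)$ with $p_a$ and $q_a$ bijective is invertible in $(B,+)$.

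\begin{proposition}\label{crossed}
Let $Y$ be a crossed set over $B$. Then
$$\sigma_x(y)=\iota(h(x))y,\qquad x\tl y=x\tl h(y)$$
define a solution $(Y,s)$. If $Y$ is faithful, then there is an isomorphism of semitrusses $\varphi\colon B\to\B(Y,s)$ such that
\begin{equation}\label{phi}
\varphi(h(y))=t_y,\qquad y+\varphi(a)=y\tl a,\qquad \pi(\varphi(a))(y)=\iota(a)y.
\end{equation}
Every solution with permutation semitruss isomorphic to $B$ comes from a faithful crossed set over $B$.
\end{proposition}

\begin{proof}
By (C2) and (\ref{iota}), the two sides of (S1) are the permutations induced by $\iota(h(x)+h(y))$ and $\iota(h(y)+h(x\tl y))$. They agree by (C3). Condition (S2) follows from (C1) and (C2). The two sides of (S3) are $x\tl(h(y)+h(z))$ and $x\tl(h(z)+h(y\tl z))$, and they agree by (C3). Hence $(Y,s)$ is a solution.

Assume that $Y$ is faithful. We have $\iota(a+h(y))=\iota(a)\,\iota(h(\iota(a)^{-1}y))$ for all $a\in B$ and $y\in Y$. So adding $h(y)$ to $a$, or subtracting it when it is invertible, does not change the left coset of $\iota(a)$ modulo $\langle\iota(h(Y))\rangle$. It follows that $\iota(h(Y))$ generates $U$, and we may identify $U/N$ with $G=\langle\sigma_y\mid y\in Y\rangle$.

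Let $\varphi(a)$ be the self-map of $G\sqcup Y$ given by $q_a$ and $p_a$. By (\ref{iota}), $q_b(q_a(g))=q_{a+b}(g)$, so $\varphi$ is a monoid morphism. It is injective, and it satisfies (\ref{phi}) by (C2) and the definitions. Since $h(Y)$ generates $B$, and $h(y)$ is invertible exactly when $t_y$ is bijective, the image of $\varphi$ is $\B(Y,s)$. By (C1) and (\ref{pq}), $\varphi(\lambda_g(b))={}^{gN}\varphi(b)$. Taking $g=\iota(a)$ gives $\varphi(\lambda_a(b))=\lambda_{\varphi(a)}(\varphi(b))$, so $\varphi$ is an isomorphism of semitrusses.

Conversely, let $(X,r)$ be a solution, and identify $B$ with $\B(X,r)$. By (\ref{pi}), $\pi$ induces a surjective morphism $U\to G$, through which $U$ acts on $X$. Put $x\tl a=x+a$ and $h(x)=t_x$. Then (C1) is (\ref{conj}), and (C2) is the equality ${}^gt_x=t_{g(x)}$. Moreover
$$t_x+t_y=t_y+t_{x\tl y}.$$
Indeed, the two maps agree on $X$ by (S3), and at $1\in G$ by (S1). To see that they agree at $g\in G$, take the equality at $1$ for the pair $g^{-1}(x),g^{-1}(y)$ and apply $g$. This proves (C3) for $b=t_y$. If $t_y$ is bijective, replacing $x$ by $x\tl(-t_y)$ gives (C3) for $b=-t_y$. The elements $b$ that satisfy (C3) at all points form a submonoid, so (C3) holds in general. This crossed set gives back $(X,r)$. It is faithful because, by (\ref{conj}), $q_a$ and $p_a$ are the restrictions of $a$ to $G$ and to $X$.
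\end{proof}

It remains to produce the crossed sets from $B$ itself.

\section{Construction of solutions}

In a skew left brace, (C3) determines $h(y\tl b)$ from $h(y)$ and $b$. In a semitruss it does not, and we have to keep track of the whole function $b\mapsto h(y\tl b)$. We therefore define
$$\Theta(B)=\{\theta\colon B\to B\mid \theta(a)+b=b+\theta(a+b)\text{ for all }a,b\in B\}.$$
Let $E=E(B)$ be the set $U\times B$ with the product
$$(g,a)(g',a')=(gg',\ \lambda_g(a')+a).$$
This is a monoid. A left action of $E$ is the same as a pair of actions satisfying (C1), through the formula $(g,a)y=gy\tl a$. We let $E$ act on $\Theta(B)$ by
\begin{equation}\label{theta}
((g,a)\theta)(b)=\lambda_g\bigl(\theta(\lambda_g^{-1}(a+b))\bigr).
\end{equation}
The function $\theta'=(g,a)\theta$ lies in $\Theta(B)$, because
$$\theta'(b)+c=\lambda_g\bigl(\theta(\lambda_g^{-1}(a+b))+\lambda_g^{-1}(c)\bigr)=c+\theta'(b+c).$$
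Applying $(g',a')$ and then $(g,a)$ to $\theta$ gives $b\mapsto\lambda_{gg'}\theta\lambda_{gg'}^{-1}(\lambda_g(a')+a+b)$, so (\ref{theta}) is an action. Both $E$ and $\Theta(B)$ are finite when $B$ is finite.

\begin{theorem}\label{main}
Let $B$ be a semitruss, $(\theta_i)_{i\in I}$ a non-empty family in $\Theta(B)$, and $\sim$ an equivalence relation on $E\times I$. Let $Y$ be the set of equivalence classes $[e,i]$. Suppose that
\begin{enumerate}[(a)]
\item if $[e,i]=[e',j]$, then $e\theta_i=e'\theta_j$ and $[fe,i]=[fe',j]$ for all $f\in E$;
\item the set $S=\{\lambda_g(\theta_i(b))\mid g\in U,\ b\in B,\ i\in I\}$ generates $B$.
\end{enumerate}
Put $N=\{g\in U\mid [(g,0)e,i]=[e,i]\text{ for all }e,i\}$. For $a\in B$, put $p_a([e,i])=[(1,a)e,i]$ and $q_a(gN)=g\,\iota(\lambda_g^{-1}(a))N$. Suppose further that
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item the map $a\mapsto(p_a,q_a)$ is injective;
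\item every $a\in S$ with $p_a$ and $q_a$ bijective is invertible in $(B,+)$.
\end{enumerate}
Define $h([e,i])=(e\theta_i)(0)$ and, for $x\in Y$,
$$\sigma_x([e,i])=[(\iota(h(x)),0)\,e,\ i],\qquad [e,i]\tl x=[(1,h(x))\,e,\ i].$$
Then (\ref{rform}) defines a solution $(Y,s)$, and $\B(Y,s)\cong B$ as semitrusses.

Conversely, up to isomorphism, these are all the left non-degenerate solutions whose permutation semitruss is isomorphic to $B$.
\end{theorem}

\begin{proof}
By (a), the rule $f[e,i]=[fe,i]$ is an action of $E$ on $Y$, so (C1) holds. Also by (a), setting $\theta_y=e\theta_i$ for $y=[e,i]$ gives a well-defined $E$-map $Y\to\Theta(B)$, and $h(y)=\theta_y(0)$. By (\ref{theta}),
$$h(gy)=\lambda_g(\theta_y(0))\qquad\text{and}\qquad h(y\tl b)=\theta_y(b).$$
The first equality is (C2). The second gives (C3), since $\theta_y(0)+b=b+\theta_y(b)$. Thus $Y$ is a crossed set. As $h([(g,a),i])=\lambda_g(\theta_i(\lambda_g^{-1}(a)))$, we have $h(Y)=S$. Hence $p_a$ and $q_a$ are the well-defined maps (\ref{pq}), and (b), (c) and (d) say that $Y$ is faithful. The first assertion now follows from Proposition~\ref{crossed}.

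Let $(X,r)$ be a solution with $\B(X,r)\cong B$. By Proposition~\ref{crossed}, it comes from a faithful crossed set $X$ over $B$, with map $h_X$ say. For $x\in X$, define $\theta_x(b)=h_X(x\tl b)$. Condition (C3) at the point $x\tl a$ reads $\theta_x(a)+b=b+\theta_x(a+b)$, so $\theta_x\in\Theta(B)$. By (C1) and (C2),
$$\theta_{(g,a)x}(b)=h_X(gx\tl(a+b))=\lambda_g\bigl(h_X(x\tl\lambda_g^{-1}(a+b))\bigr),$$
that is, $\theta_{ex}=e\theta_x$ for all $e\in E$.

Choose a family $(x_i)_{i\in I}$ with $X=\bigcup_iEx_i$. Put $\theta_i=\theta_{x_i}$, and let $(e,i)\sim(e',j)$ mean that $ex_i=e'x_j$. Then (a) holds, and $[e,i]\mapsto ex_i$ is a bijective $E$-map $Y\to X$ that carries $h$ to $h_X$. It is therefore an isomorphism of crossed sets. So (b), (c) and (d) hold, and $(Y,s)\cong(X,r)$.
\end{proof}

In practice one computes $U$, $E$ and $\Theta(B)$, selects functions $\theta_i$ satisfying (b), and lists the relations $\sim$ satisfying (a), (c) and (d). Condition (d) can be omitted when $B$ is a skew left brace. It can also be omitted when $B$ is finite: if $p_a$ and $q_a$ are bijective and $ka=la$ with $k<l$, then $(l-k)a=0$ by (c).

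\begin{corollary}
A semitruss $B$ is isomorphic to the permutation semitruss of a solution if and only if $\{\theta(0)\mid\theta\in\Theta(B)\}$ generates $B$. If $B$ is finite, the solution can then be chosen finite.
\end{corollary}

\begin{proof}
The set in the statement contains $S$, so the condition is necessary. If it holds, take all of $\Theta(B)$ as the family and equality as $\sim$. Then (a) and (b) are clear, and $p_a([(g,b),i])=[(g,b+a),i]$ gives (c). If $p_a$ is bijective, there is $b$ with $b+a=0$. Then $(a+b)+a=0+a$ forces $a+b=0$, which proves (d).
\end{proof}

For involutive solutions, the coset formula of \cite{BCJ} remains valid without right non-degeneracy.

\begin{corollary}\label{involutive}
Let $B$ be a semitruss with $(B,+)$ commutative. Let $(x_i)_{i\in I}$ be a non-empty family in $B$ such that the union $S$ of their $U$-orbits generates $B$. Let $K_i\leq U$ be a subgroup fixing $x_i$, and put $N=\bigcap_i\core(K_i)$. Suppose that $a\mapsto q_a$ is injective, and that every $a\in S$ with $q_a$ bijective is invertible. Then
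$$\sigma_{gK_i}(g'K_j)=\iota(\lambda_g(x_i))\,g'K_j,\qquad x\tl y=x$$
define an involutive solution on $\bigsqcup_iU/K_i$ with permutation semitruss isomorphic to $B$. Up to isomorphism, every involutive solution arises in this way from its permutation semitruss.
\end{corollary}

\begin{proof}
By Lemma~\ref{derived}, a faithful crossed set gives an involutive solution if and only if $(B,+)$ acts trivially on it. In that case the generating set $h(Y)$ is central by (C3), so $(B,+)$ is commutative. Over such a $B$, a crossed set with trivial action $\tl$ is just a $U$-set with a $U$-map to $B$. Decompose it into orbits and apply Proposition~\ref{crossed}.
\end{proof}

\begin{example}\label{skew}
Let $B$ be a skew left brace. Then $E$ is a group. Every $\theta\in\Theta(B)$ has the form $\theta(b)=-b+x+b$ with $x=\theta(0)$. So $\Theta(B)$ is $B$, with the action $(g,a)x=-a+\lambda_g(x)+a$. Taking one index for each orbit, we get $Y=\bigsqcup_iE/K_i$, where $K_i\leq E$ fixes an element $x_i\in B$. Condition (b) says that the orbits of the $x_i$ generate $(B,+)$.

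Let $K=\bigcap_i\core(K_i)$. If $(a,0)$ and $(1,a)$ lie in $K$, then $\lambda_a=\id$ and $a$ is central in $(B,+)$. Hence $\lambda_g(a)=g\circ a\circ g^{-1}\in N$ for all $g$, and $q_a=\id$. Thus (c) says that no $a\neq0$ has both $(a,0)$ and $(1,a)$ in $K$.

These solutions are non-degenerate. Indeed, $s$ is bijective by Lemma~\ref{derived}. On the fibre $h^{-1}(b)$, the map $\gamma_y$ acts as the element $e_b=(\iota(c)^{-1},0)(1,c)$ of the group $E$, where $c=\lambda_b(h(y))$. The map $b\mapsto e_bb$ is a permutation of $B$, because the solution defined on a skew left brace is non-degenerate \cite[Theorem~3.1]{GV}. So $\gamma_y$ is bijective, and we recover the construction of \cite{Bachiller}.

If $B$ is a left brace, the same argument shows that the conditions on the $q_a$ in Corollary~\ref{involutive} reduce to $N=\{1\}$. This is \cite[Theorem~3.1]{BCJ}.
\end{example}

The next example shows why the general theorem needs functions in place of elements, and equivalence relations in place of subgroups.

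\begin{example}\label{idem}
Let $B=\{0,c\}$, with $c+c=c$ and $\lambda$ trivial. Then $U$ is trivial, $|E|=2$, and $\Theta(B)$ consists of all four maps $B\to B$. The solutions with permutation semitruss $B$ are
$$s(x,y)=\begin{cases}(y,f(x))&\text{if }y\in D,\\ (y,x)&\text{if }y\notin D,\end{cases}$$
where $f\neq\id$ is an idempotent self-map of $Y$, and $D=h^{-1}(c)$ is any non-empty subset of $Y$. Since $D$ is arbitrary, $h(x)$ and $h(y)$ need not determine $h(x\tl y)$. If $f$ is constant, then $Y$ is not a disjoint union of two non-empty $E$-subsets, however large it is.
\end{example}

\section{Isomorphism of solutions}

Isomorphic solutions have isomorphic permutation semitrusses, so we fix $B$. Let $(Y,s)$ and $(Y',s')$ be obtained by Theorem~\ref{main} from families $(\theta_i)_{i\in I}$ and $(\eta_j)_{j\in J}$, and relations $\sim$ and $\approx$, respectively. An automorphism $\psi$ of the semitruss $B$ induces automorphisms of $U$ and of $E$, which we also denote by $\psi$. By (\ref{theta}),
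\begin{equation}\label{natural}
\psi\,(e\theta)\,\psi^{-1}=\psi(e)(\psi\theta\psi^{-1})\qquad(e\in E,\ \theta\in\Theta(B)).
\end{equation}

\begin{theorem}\label{iso}
We have $(Y,s)\cong(Y',s')$ if and only if there are an automorphism $\psi$ of $B$, a map $\alpha\colon I\to J$ and elements $z_i\in E$, for $i\in I$, such that
\begin{enumerate}[(i)]
\item $\psi\theta_i\psi^{-1}=z_i\eta_{\alpha(i)}$ for all $i\in I$;
\item $(e,i)\sim(e',k)$ if and only if $(\psi(e)z_i,\alpha(i))\approx(\psi(e')z_k,\alpha(k))$;
\item for each $j\in J$ there are $e\in E$ and $i\in I$ with $(1_E,j)\approx(ez_i,\alpha(i))$.
\end{enumerate}
The isomorphisms $(Y,s)\to(Y',s')$ are precisely the maps $F([e,i])=[\psi(e)z_i,\alpha(i)]$ given by such data.
\end{theorem}

\begin{proof}
Given such data, $F$ is well defined and injective by (ii), and surjective by (iii). Its definition, together with (i) and (\ref{natural}), gives
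\begin{equation}\label{semilinear}
F(ey)=\psi(e)F(y),\qquad h'(F(y))=\psi(h(y)).
\end{equation}
Hence $F$ respects $\sigma$ and $\tl$, so it is an isomorphism of solutions.

Conversely, let $F$ be an isomorphism of solutions. Together with $g\mapsto FgF^{-1}$, it gives a bijection $G\sqcup Y\to G'\sqcup Y'$. This bijection respects the left actions, sends $1$ to $1$, and transforms $t_y$ into $t_{F(y)}$. So it induces an isomorphism $F_*\colon\B(Y,s)\to\B(Y',s')$. Let $\varphi,\varphi'$ be as in Proposition~\ref{crossed}, and put $\psi=(\varphi')^{-1}F_*\varphi$. By (\ref{phi}),
$$h'(F(y))=\psi(h(y)),\quad F(y\tl a)=F(y)\tl\psi(a),\quad F(\iota(a)y)=\iota(\psi(a))F(y).$$
Since the $\iota(a)$ generate $U$, we obtain (\ref{semilinear}). Choose $z_i$ and $\alpha(i)$ with $F([1_E,i])=[z_i,\alpha(i)]$. Then $F$ has the stated form, and (ii) and (iii) hold because $F$ is bijective. Finally, for $b\in B$,
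$$(z_i\eta_{\alpha(i)})(\psi(b))=h'\bigl(F([1_E,i])\tl\psi(b)\bigr)=\psi\bigl(h([1_E,i]\tl b)\bigr)=\psi(\theta_i(b)),$$
which is (i).
\end{proof}

In the setting of Example~\ref{skew}, with $Y=\bigsqcup_iE/K_i$ and $Y'=\bigsqcup_jE/L_j$, conditions (ii) and (iii) say that $\alpha$ is bijective and $\psi(K_i)=z_iL_{\alpha(i)}z_i^{-1}$. This is the form that the criterion takes in \cite[Theorem~4.1]{BCJ}.

\section{The number of solutions}

Let $\inv(n)$, $\nd(n)$ and $\lnd(n)$ be the numbers of isomorphism classes of non-degenerate involutive, non-degenerate and left non-degenerate solutions of size $n$. They count the non-isomorphic solutions of size $n$ produced by \cite{BCJ} from all left braces, by \cite{Bachiller} from all skew left braces, and by Theorem~\ref{main} from all semitrusses. Logarithms are to base $2$.

\begin{theorem}\label{count}
As $n\to\infty$,
\begin{align*}
\tfrac14n^2-O(n\log n)&\leq\log\inv(n)\leq\tfrac14n^2+O(n^{9/5}\log^2n),\\
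\tfrac12n^2-O(n\log n)&\leq\log\nd(n)\leq\tfrac12n^2+O(n^{9/5}\log^2n),\\
n^2\log n-O(n^2\log\log n)&\leq\log\lnd(n)\leq(n^2+2n)\log n.
\end{align*}
\end{theorem}

We cannot sum over all braces, since they are not classified. Instead we shall describe a solution by the orbits and stabilizers of a group $H$ generated by a small sample of its permutations. We need three lemmas.

Let $(X,r)$ be a non-degenerate solution on $X=\{1,\dots,n\}$, with $n\geq2$. For $x\in X$, define permutations $f_x^0$ and $f_x^1$ of $X$ by
$$f^0_x(y)=\sigma_x^{-1}(y),\qquad f^1_x(y)=\sigma_x^{-1}(y\tl x)=\gamma_{f^0_y(x)}(y).$$
The two families $f^0$ and $f^1$ determine $r$, and they are equal if $r$ is involutive. Put $F_x=(f^0_x,f^1_x)\in\Sym_X\times\Sym_X$. The following identities are a form of the axioms of Rump's $q$-cycle sets \cite{Rump19}.

\begin{lemma}
For $y,w\in X$ and $i,j\in\{0,1\}$,
\begin{align}
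F_{f^j_y(w)}\,F_y&=F_{f^{1-j}_w(y)}\,F_w,\label{four}\\
f^i_{f^j_w(y)}\,f^j_w&=f^j_{f^{1-j}_y(w)}\,f^i_y.\label{move}
\end{align}
\end{lemma}

\begin{proof}
Write $R_y(x)=x\tl y$, so that $f^1_y=f^0_yR_y$. Let $u=f^0_x(y)$ and $v=f^1_y(x)$. By (S2), $R_uf^0_x=f^0_xR_y$ and $R_vf^0_y=f^0_yR_{x\tl y}$. By (S3), $R_yR_x=R_{x\tl y}R_y$. Starting from (S1), we get
\begin{align*}
f^0_uf^0_x&=f^0_vf^0_y,\\
f^1_uf^0_x&=f^0_uf^0_xR_y=f^0_vf^1_y,\\
f^1_uf^1_x&=f^0_uf^0_xR_yR_x=f^0_vf^0_yR_{x\tl y}R_y=f^1_vf^1_y.
\end{align*}
Now substitute $(w,y)$ or $(y,w)$ for $(x,y)$. The first and third lines give (\ref{four}) and the cases $i=j$ of (\ref{move}). The second line gives the cases $i\neq j$.
\end{proof}

Let $m=\lceil n^{1/5}\rceil$. For a sequence $W=(w_1,\dots,w_m)$ in $X$, put
\begin{align*}
H(W)&=\langle f^j_{w_t}\mid 1\leq t\leq m,\ j=0,1\rangle,\\
V(W)&=\{f^j_y(w_t)\mid y\in X,\ 1\leq t\leq m,\ j=0,1\}.
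\end{align*}
An orbit $O$ of $H(W)$ is \emph{exceptional} for $y\in X$ if, for some $i\in\{0,1\}$, no element of $H(W)$ agrees with $f^i_y$ on $O$. Let $\varepsilon_W(y)$ be the number of such orbits. For $T\subseteq X$, put
$$Z(T)=\{v\in X\mid F_v=F_uF_wF_y^{-1}\text{ for some }u,w,y\in T\}\supseteq T.$$

\begin{lemma}\label{sample}
There is an absolute constant $C_0$ with the following property. For every non-degenerate solution on $X$, there are $W\in X^m$ and $T\subseteq X$ such that $w_1,\dots,w_m\in T$, $V(W)\subseteq Z(T)$ and
$$n|T|+\sum_{y\in X}\varepsilon_W(y)\leq C_0\,n^{9/5}\log n.$$
\end{lemma}

\begin{proof}
Choose $w_0,w_1,\dots,w_m\in X$ uniformly and independently, and let $W=(w_1,\dots,w_m)$. Independently of these, form a set $T_0$ by including each point of $X$ independently with probability $1/m$. Put
$$T=T_0\cup\{w_1,\dots,w_m\}\cup\bigl(V(W)\setminus Z(T_0)\bigr).$$
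Then $V(W)\subseteq Z(T)$, and it is enough to prove the inequality in expectation.

We first bound $|T|$. Fix $v\in X$ and $j\in\{0,1\}$. Let $A$ be the set of all $w\in X$ such that $f^j_y(w)=v$ for some $y$, and let $\ell=|A|$. For each $w\in A$, choose one such $y$ and put $u=f^{1-j}_w(y)$. This gives $\ell$ triples $(u,w,y)$, and each satisfies $F_v=F_uF_wF_y^{-1}$ by (\ref{four}).

Each coordinate determines the triple. This is clear for $w$, and $y$ determines $w=(f^j_y)^{-1}(v)$. As for $u$, we have $u=\gamma_v(y)$ if $j=0$ and $v=\gamma_u(w)$ if $j=1$, and the maps $\gamma_x$ are bijective. So every point occurs in at most three triples, and every triple shares a point with at most six others. Hence we can select at least $\ell/7$ pairwise disjoint triples. They lie in $T_0$ independently, each with probability at least $m^{-3}$. Thus $v\notin Z(T_0)$ with probability at most $\exp(-\ell/(7m^3))$.

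Independently of this, some term of $W$ lies in $A$ with probability at most $m\ell/n$. Since $x\exp(-x)\leq1$, both events occur with probability at most $7m^4/n$. Summing over $v$ and $j$, the expected size of $V(W)\setminus Z(T_0)$ is at most $14m^4$. Therefore
$$\mathbb{E}\,|T|\leq n/m+m+14m^4=O(n^{4/5}).$$

We now bound the number of exceptional orbits. Let $H^+$ be generated by all the $f^j_{w_t}$ with $0\leq t\leq m$, and let $H_t$ be generated by those with index different from $t$. Let $\varepsilon_t$ be the number of orbits of $H_t$ that are exceptional for $w_t$, with respect to $H_t$. Then $\varepsilon_0=\varepsilon_W(w_0)$, and all the $\varepsilon_t$ have the same expectation by symmetry.

Fix an orbit $\Delta$ of $H^+$. Call $t$ \emph{essential} if $H_t$ and $H^+$ induce different groups on $\Delta$. If $t$ is not essential, then $\Delta$ is an orbit of $H_t$ and it is not exceptional for $w_t$. When the generators are adjoined in the order $t=0,1,\dots,m$, the group induced on $\Delta$ grows at every essential index. So there are at most $\log(|\Delta|!)$ essential indices.

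Consider the connected graph on $\Delta$ that has an edge labelled $t$ from $z$ to $f^j_{w_t}(z)$, for all $z$, $j$ and $t$. Choose a spanning tree, and let $k_t$ be the number of its edges labelled $t$. Deleting these edges shows that $H_t$ has at most $k_t+1$ orbits on $\Delta$. So $\Delta$ contributes to $\sum_t\varepsilon_t$ at most
$$\sum_{t\text{ essential}}(k_t+1)\leq|\Delta|-1+\log(|\Delta|!)\leq|\Delta|(1+\log n).$$
Hence $\sum_t\varepsilon_t\leq n(1+\log n)$, and
$$\mathbb{E}\sum_{y\in X}\varepsilon_W(y)=n\,\mathbb{E}\,\varepsilon_0\leq\frac{n^2(1+\log n)}{m+1}=O(n^{9/5}\log n).$$
This completes the proof.
\end{proof}

The constant $1/4$ will come from the next lemma. For a positive integer $a$, put $\mu(a)=\max(1,a/3)$ and $\nu(a)=a-\mu(a)$.

\begin{lemma}\label{cent}
Let $P$ be a permutation group of degree $b$, and let $K\leq P$ have index at most $a$. Then the centralizer $C$ of $K$ in $P$ satisfies $|C|\leq2^{\mu(a)\nu(b)}$.
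\end{lemma}

\begin{proof}
For $b\leq2$ we have $|C|\leq b=2^{\nu(b)}$. Let $b\geq3$, so that $\nu(b)=2b/3$. An abelian permutation group induces a regular group on each orbit, so its order is at most the product of its orbit lengths. Since $k\leq3^{k/3}$ for every positive integer $k$, an abelian subgroup of $P$ has order at most $3^{b/3}\leq2^{2b/3}$. This settles the case where $C$ is abelian.

Suppose that $C$ is not abelian. The subgroup $C\cap K$ is central in $C$ and has index at most $a$. The quotient is not cyclic, so $a\geq4$. Adjoining an element of $C\setminus K$ to $C\cap K$ gives an abelian subgroup of index at most $a/2$ in $C$. Hence
$$|C|\leq\frac a2\,3^{b/3}\leq\Bigl(\frac{3a}2\Bigr)^{b/3}\leq2^{2ab/9}=2^{\mu(a)\nu(b)},$$
because $b\geq3$, and $3a/2\leq2^{2a/3}$ for $a\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
An isomorphism class contains at most $n!$ solutions on $X=\{1,\dots,n\}$. So it is enough to prove the bounds for the numbers of solutions on $X$.

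\medskip
\emph{Upper bounds for $\inv(n)$ and $\nd(n)$.} Put $Q=C_0n^{9/5}\log n$. For each non-degenerate solution on $X$, choose $W$ and $T$ as in Lemma~\ref{sample}, and let $H=H(W)$. In each orbit of $H$ choose a point $y$ minimizing $\varepsilon_W(y)$, and let $D$ be the set of chosen points. Write $H_y$ for the stabilizer of $y$. The \emph{record} of the solution consists of the following.
\begin{enumerate}[1.]
\item The sequence $W$, the sets $T$ and $D$, and all the values $f^j_y(w_t)$.
\item The pairs $F_x$, for $x\in T$.
\item For each $v\in V(W)$, one triple $(u,w,y)\in T^3$ with $F_v=F_uF_wF_y^{-1}$.
\item The quadruples $(y,z,f^0_y(z),f^1_y(z))$, where $y\in D$ and $z$ is the least point of an $H_y$-orbit contained in an $H$-orbit that is exceptional for $y$.
\end{enumerate}
An $H$-orbit splits into at most $|H:H_y|=|Hy|$ orbits of $H_y$. So the number of quadruples is at most
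$$\sum_{y\in D}|Hy|\,\varepsilon_W(y)\leq\sum_{y\in X}\varepsilon_W(y)\leq Q.$$
The number of possible records is therefore at most
\begin{equation}\label{records}
n^m\,4^n\,n^{2mn}\cdot n^{2Q}\cdot n^{3n}\cdot(n^4+1)^Q=2^{O(n^{9/5}\log^2n)}.
\end{equation}
The record determines $H$, the set $V(W)$, the pairs $F_v$ for $v\in V(W)$, and the exceptional orbits for each $y\in D$.

Fix a solution, with families $f^0,f^1$, and fix $i\in\{0,1\}$. Let $\tilde f^0,\tilde f^1$ be the families of any solution with the same record. We claim that there are at most $2^{n^2/4}$ possibilities for $\tilde f^i$. Put
$$c_y=(f^i_y)^{-1}\tilde f^i_y\qquad(y\in X).$$
Let $g=f^j_{w_t}$ be a generator of $H$, and let $y\in X$. The point $v=f^{1-j}_y(w_t)\in V(W)$ and the permutations $g$ and $k=f^j_v$ are the same for both solutions. By (\ref{move}),
$$f^i_{g(y)}=kf^i_yg^{-1}\qquad\text{and}\qquad\tilde f^i_{g(y)}=k\tilde f^i_yg^{-1}.$$
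Hence $c_{g(y)}=gc_yg^{-1}$. This holds for all $y$ and all generators $g$, so it holds for all $g\in H$. Thus $\tilde f^i$ is determined by the $c_y$ with $y\in D$, and each $c_y$ commutes with $H_y$.

Let $y\in D$, and let $O$ be an orbit of $H$. If $O$ is exceptional for $y$, then item 4 shows that $c_y$ fixes a point in each $H_y$-orbit contained in $O$. Since $c_y$ commutes with $H_y$, it is the identity on $O$. If $O$ is not exceptional for $y$, then $c_y$ restricts to an element of the group $P$ induced by $H$ on $O$. This element centralizes the image of $H_y$, which has index at most $|Hy|$ in $P$. By Lemma~\ref{cent}, there are at most $2^{\mu(|Hy|)\nu(|O|)}$ possibilities for it.

Let $M=\sum_O\mu(|O|)$, the sum being over the orbits of $H$. Then $\sum_O\nu(|O|)=n-M$. Multiplying over all $y\in D$ and all $O$, we find at most
$$2^{M(n-M)}\leq2^{n^2/4}$$
possibilities for $\tilde f^i$, as claimed. So each record belongs to at most $2^{n^2/2}$ non-degenerate solutions. It belongs to at most $2^{n^2/4}$ involutive ones, since for these the two families coincide. Together with (\ref{records}), this gives both upper bounds.

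\medskip
\emph{Lower bounds for $\inv(n)$ and $\nd(n)$.} Let $d=\lfloor n/2\rfloor$, and let $A,A'$ be $d\times d$ matrices over $\Z/(2)$. On $\{1,\dots,d\}\times\Z/(2)$, define
$$r\bigl((i,a),(j,b)\bigr)=\bigl((j,b+A_{ij}),\ (i,a+A'_{ji})\bigr).$$
Both sides of the braid relation send $((i,a),(j,b),(k,c))$ to
$$\bigl((k,c+A_{ik}+A_{jk}),\ (j,b+A_{ij}+A'_{kj}),\ (i,a+A'_{ji}+A'_{ki})\bigr).$$
So $r$ is a non-degenerate solution, and it is involutive if $A=A'$. If $n$ is odd, add one point and let $r$ be the flip on the pairs that contain it. We obtain $2^{2d^2}$ distinct non-degenerate solutions, of which at least $2^{d^2}$ are involutive.

\medskip
\emph{Bounds for $\lnd(n)$.} There are at most $n^n$ possibilities for the partition of $X$ into orbits of $G=\langle\sigma_x\mid x\in X\rangle$. Fix it, and let $b(z)$ be the length of the orbit of $z$. There are at most $\prod_zb(z)^n$ possibilities for the family $(\sigma_x)$, which determines $G$. By (S2), the operation $\tl$ is determined by one value on each orbit of $G$ on $X\times X$. The orbit of $(x,z)$ has length at least $b(z)$, so there are at most $n\sum_z1/b(z)$ such orbits. Hence the partition belongs to at most
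$$\prod_{z\in X}\bigl(b(z)\,n^{1/b(z)}\bigr)^n$$
solutions. The function $\log(b\,n^{1/b})$ is convex in $\log b$. Comparing its values at $b=1$ and $b=n$ gives $b\,n^{1/b}\leq n^{1+1/n}$ for $1\leq b\leq n$. In total there are at most $n^n\cdot n^{n^2+n}$ solutions on $X$.

For the lower bound, take $L\subseteq X$ of size $l=\lceil n/\log n\rceil$, and a point $o\in L$. Let all $\sigma_x$ be the identity. Choose $x\tl y\in L$ arbitrarily for $x,y\notin L$, and put $x\tl y=o$ otherwise. Conditions (S1) and (S2) are trivial, and both sides of (S3) equal $o$. This gives $l^{(n-l)^2}$ solutions, and $(n-l)^2\log l=n^2\log n-O(n^2\log\log n)$.
\end{proof}

In particular, $\inv(n)/\nd(n)\to0$ and $\nd(n)/\lnd(n)\to0$. So almost all the solutions of size $n$ described by Theorem~\ref{main} lie outside the scope of \cite{BCJ} and \cite{Bachiller}. We have not determined the second-order terms in Theorem~\ref{count}, and we do not know whether the error $O(n^{9/5}\log^2n)$ can be reduced to $O(n\log n)$.

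\end{document}
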